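\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{rmkD}{Remark D}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}[lemm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Rotated harmonic fields and the index]{Rotated harmonic fields and the index of free boundary minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ambrozio, Carlotto and Sharp that bounds the Morse index of a free boundary minimal hypersurface, in a strictly mean convex Euclidean domain, from below by its first relative Betti number. We deform the hypersurface along constant infinitesimal rotations of a harmonic vector field, without projecting them onto the normal. The interior terms of the second variation then cancel at every point, by linear algebra. Neither the Bochner formula nor the curvature of the hypersurface or of its boundary is used.
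\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smooth domain in $\R^{n+1}$. A compact hypersurface $M^n\subset\overline\Omega$ with $\partial M\subset\partial\Omega$ is a free boundary minimal hypersurface if its area is stationary under all deformations that keep its boundary in $\partial\Omega$. Its Morse index counts the independent deformations that decrease area to second order. This note is about the way in which the topology of $M$ forces the index to be large.

The use of harmonic one-forms for this purpose goes back to Ros \cite{Ros1,Ros2} for surfaces and to Savo \cite{Sav} for hypersurfaces of spheres. It was extended to many other ambient spaces in \cite{ACS1}. In the free boundary setting, Ambrozio, Carlotto and Sharp proved the following result \cite[Theorem A]{ACS2}; related estimates in convex bodies were found independently by Sargent \cite{Sar}.

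\begin{thmA}
Suppose that $\Omega\subset\R^{n+1}$, $n\geq2$, is strictly mean convex. Every compact, orientable, properly embedded free boundary minimal hypersurface $M^n$ of $\Omega$ satisfies
\[
\ind(M)\geq\frac{2}{n(n+1)}\dim H_1(M,\partial M;\R).
\]
\end{thmA}

For connected $M$ with $r$ boundary components, the exact sequence of the pair gives $\dim H_1(M,\partial M;\R)\geq r-1$. For a surface of genus $g$ this dimension is $2g+r-1$. Thus, as in \cite{ACS2}, one has the following consequence.

\begin{corB}
If $M$ is moreover connected, then $\ind(M)\geq\frac{2(r-1)}{n(n+1)}$. If $n=2$, then $\ind(M)\geq\frac13(2g+r-1)$.
\end{corB}

The proof in \cite{ACS2} evaluates the index form on the coordinates of $N\wedge X$, where $N$ is the unit normal and $X$ is a harmonic vector field orthogonal to $\partial M$. One differentiates $N\wedge X$, turns the second fundamental form into Ricci curvature by the Gauss equation, and integrates the Bochner formula. One then computes the resulting boundary term and combines it with that of the index form. The recent refinements \cite{CG,Li} also work with the scalar index form and these functions.

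We keep the test functions and the final dimension count, but we remove this computation. The observation is that the coordinates of $N\wedge X$ are the normal components of the vector fields
\[
RX,\qquad R\in\mathfrak{so}(n+1),
\]
and that it is easier to vary $M$ along $RX$ itself. Since $R$ is skew, $RX$ is tangent to $\partial\Omega$, so it is an admissible direction. Since $R$ is constant, the second variation integrand depends only on the first derivative of $X$. Its trace over $R$ vanishes at each point, and the trace of the boundary term is directly the mean curvature of $\partial\Omega$. The normal $N$ is never differentiated.

Averaging second variations over a finite-dimensional family of vector fields is an idea of Simons and of Lawson and Simons \cite{LS}. Traces over normal variations built from harmonic forms are also used in \cite{MR,KK}. We have not found the present pointwise computation in the literature. The rest of the proof needs only de Rham's theorem and two classical facts about the scalar Laplacian, stated in Section \ref{sec:harm}. In particular, we use neither the Hodge theorem with boundary nor the spectral theory of the Jacobi operator.

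Chodosh and Gianocca \cite{CG} discovered, for complete minimal hypersurfaces, that one can work with fewer test functions: three suffice in $\R^4$. J. Li \cite{Li} used seven in $\R^8$. Their idea fits into our argument in a few lines, and improves the constant of Theorem A for every $n\geq3$.

\begin{thmC}
Under the hypotheses of Theorem A,
\[
\ind(M)\geq\frac1m\dim H_1(M,\partial M;\R),
\]
where $m=l^2-l+1$ and $l=\lceil (n+1)/2\rceil$. If $n\leq7$, one may also take $m=7$.
\end{thmC}

\begin{rmkD}
The proofs apply unchanged to two-sided immersions. For connected $M$, they only require the mean curvature of $\partial\Omega$ to be non-negative along $\partial M$ and positive at one of its points. The further results of \cite{ACS2}, on weakly mean convex domains in $\R^3$, two-convex domains and curved ambient spaces, are not treated here.
\end{rmkD}

Sections \ref{sec:index} and \ref{sec:harm} contain standard material on the second variation and on harmonic fields. The trace computation is in Section \ref{sec:trace}. Theorem A is proved in Section \ref{sec:proof}, and Theorem C in Section \ref{sec:fewer}.

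\section{The index form in arbitrary directions}\label{sec:index}

Index and homology are additive over components, so we take $M$ connected. Its boundary is non-empty, as $\R^{n+1}$ contains no closed minimal hypersurface. Let $\nu$ be the outward unit normal of $\partial\Omega$, and put $II(v,w)=\ip{D_v\nu}{w}$ and $H=\tr II$, so that $H>0$. The free boundary condition says that $\nu$ is also the outward conormal of $\partial M$. We write $e_1,\dots,e_n$ for an orthonormal basis of a tangent space of $M$, and $D_i$ for the Euclidean derivative in the direction $e_i$.

A smooth family of maps $F_t:M\to\R^{n+1}$, with $F_0$ the inclusion, is an \emph{admissible variation} if $F_t(\partial M)\subset\partial\Omega$. For $\phi\in C^\infty(M)$, the index form $Q(\phi,\phi)$ is the second derivative of area along an admissible variation with velocity $\phi N$. The index of $M$ is the largest dimension of a subspace of $C^\infty(M)$ on which $Q$ is negative definite.

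We need the classical second variation formula for velocities that are not normal (cf.\ \cite[\S9]{Sim}).

\begin{lemm}\label{lem:second}
Let $Y:M\to\R^{n+1}$ be smooth, with $\ip{Y}{\nu}=0$ on $\partial M$, and let $\phi=\ip{Y}{N}$. Then
\[
Q(\phi,\phi)=\int_M q(Y)\,d\mu-\int_{\partial M}II(Y,Y)\,d\sigma,
\]
where
\[
q(Y)=\sum_i\ip{D_iY}{N}^2+\Big(\sum_i\ip{D_iY}{e_i}\Big)^2-\sum_{i,j}\ip{D_iY}{e_j}\ip{D_jY}{e_i}.
\]
\end{lemm}

\begin{proof}
The field $Y-\phi N$ is tangent to $M$ and to $\partial M$, so it generates a flow $\psi_t$ of $M$. If $F_t$ is admissible with velocity $\phi N$, then $G_t=F_t\circ\psi_t$ is admissible, has velocity $Y$, and has the same area as $F_t$. Hence $Q(\phi,\phi)$ is the second derivative of the area of $G_t$.

Write $G_t=F_0+tY+\frac{t^2}{2}W+O(t^3)$ and $g_{ij}=\ip{D_iG_t}{D_jG_t}$. At $t=0$,
\[
(\sqrt{\det g})''=\tfrac12\tr g''-\tfrac12\tr\big((g')^2\big)+\tfrac14(\tr g')^2=q(Y)+\dv_MW.
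\]
Since $M$ is minimal, $\int_M\dv_MW\,d\mu=\int_{\partial M}\ip{W}{\nu}\,d\sigma$. For $x\in\partial M$ the curve $t\mapsto G_t(x)$ lies in $\partial\Omega$, so $\ip{W}{\nu}=-II(Y,Y)$.
\end{proof}

\section{Harmonic vector fields}\label{sec:harm}

Let $\cH$ be the space of smooth tangent vector fields $X$ on $M$ that are parallel to $\nu$ along $\partial M$ and for which the matrix
\[
B_{ij}=\ip{D_iX}{e_j}
\]
is symmetric and trace-free. Equivalently, the dual one-form is closed, is divergence-free, and pulls back to zero on $\partial M$. We use three classical theorems.
\begin{enumerate}
\item[(a)] \emph{De Rham's theorem.} Every linear functional on $H_1(M,\partial M;\R)$ is given by integrating a smooth closed one-form whose pull-back to $\partial M$ vanishes.
\item[(b)] \emph{The Dirichlet problem} \cite[Chapter 5]{Tay}. For $h\in C^\infty(M)$ there is $f\in C^\infty(M)$ with $\Delta f=h$ and $f|_{\partial M}=0$.
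\item[(c)] \emph{Unique continuation} \cite{Aro}. A harmonic function on a connected smooth Riemannian manifold is zero if it vanishes on a non-empty open set.
\end{enumerate}
The next lemma is well known. An elementary treatment of (1), for the other boundary condition, is in \cite{Ros2}.

\begin{lemm}\label{lem:harm}
\emph{(1)} $\dim\cH\geq\dim H_1(M,\partial M;\R)$.

\emph{(2)} If $X\in\cH$ vanishes on a non-empty open subset of $\partial M$, then $X=0$.
\end{lemm}

\begin{proof}
(1) Given a form $\alpha$ as in (a), solve $\Delta f=\dv\alpha^\sharp$ with $f|_{\partial M}=0$. Then $(\alpha-df)^\sharp\in\cH$, and $\alpha-df$ has the same integrals as $\alpha$ over relative cycles. So integration maps $\cH$ onto the dual of $H_1(M,\partial M;\R)$.

(2) On a small half-ball centred in that subset, $X=\nabla f$, where $f$ is harmonic and both $f$ and $\nabla f$ vanish along $\partial M$. Extend the metric smoothly to a full ball, and extend $f$ by zero. The extension is weakly harmonic, hence harmonic, and so it is zero by (c). Thus $X$ vanishes on an open subset of $M$. As $X$ is locally the gradient of a harmonic function and $M$ is connected, (c) gives $X=0$.
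\end{proof}

\section{The variations obtained by rotating a harmonic field}\label{sec:trace}

Let $R_1,\dots,R_m$, with $m=n(n+1)/2$, be the elementary skew-symmetric matrices. They are defined by the bilinear forms $\ip{Ra}{b}=a_rb_s-a_sb_r$, $1\leq r<s\leq n+1$. The Binet--Cauchy identity reads
\begin{equation}\label{eq:BC}
\sum_\alpha\ip{R_\alpha a}{b}\ip{R_\alpha c}{d}=\ip{a}{c}\ip{b}{d}-\ip{a}{d}\ip{b}{c}.
\end{equation}

\begin{prop}\label{prop:trace}
For $X\in\cH$, the functions $u_\alpha=\ip{R_\alpha X}{N}$ satisfy
\[
\sum_\alpha Q(u_\alpha,u_\alpha)=-\int_{\partial M}H|X|^2\,d\sigma.
\]
\end{prop}

\begin{proof}
Along $\partial M$ the field $X$ is parallel to $\nu$, so $\ip{R_\alpha X}{\nu}=0$. Hence Lemma \ref{lem:second} applies to $Y=R_\alpha X$. Put $L_i=D_iX$, so that $D_iY=R_\alpha L_i$. By \eqref{eq:BC}, the three terms of $q(R_\alpha X)$ have the sums
\begin{align*}
\sum_{\alpha,i}\ip{R_\alpha L_i}{N}^2&=\sum_i\big(|L_i|^2-\ip{L_i}{N}^2\big)=|B|^2,\\
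\sum_{\alpha,i,j}\ip{R_\alpha L_i}{e_i}\ip{R_\alpha L_j}{e_j}&=\sum_i|L_i|^2-\tr(B^2),\\
\sum_{\alpha,i,j}\ip{R_\alpha L_i}{e_j}\ip{R_\alpha L_j}{e_i}&=\sum_i|L_i|^2-(\tr B)^2.
\end{align*}
Since $B$ is symmetric and trace-free, at every point of $M$ we get
\[
\sum_\alpha q(R_\alpha X)=|B|^2-\tr(B^2)+(\tr B)^2=0.
\]
At a point of $\partial M$, let $T_1,\dots,T_n$ be orthonormal principal directions of $\partial\Omega$, with principal curvatures $\kappa_1,\dots,\kappa_n$. They are orthogonal to $X$, so \eqref{eq:BC} gives
\[
\sum_\alpha II(R_\alpha X,R_\alpha X)=\sum_i\kappa_i\sum_\alpha\ip{R_\alpha X}{T_i}^2=H|X|^2.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
Let $k=\ind(M)$, and let $\phi_1,\dots,\phi_k$ span a $k$-dimensional space on which $Q$ is negative definite. By maximality, $Q(u,u)\geq0$ whenever $u$ is $Q$-orthogonal to this space. Consider the linear map
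\[
\cH\longrightarrow\R^{mk},\qquad X\longmapsto\big(Q(u_\alpha,\phi_j)\big)_{\alpha,j}.
\]
If $X$ is in its kernel, Proposition \ref{prop:trace} gives
\[
0\leq\sum_\alpha Q(u_\alpha,u_\alpha)=-\int_{\partial M}H|X|^2\,d\sigma.
\]
As $H>0$, the field $X$ vanishes on $\partial M$, and so $X=0$ by Lemma \ref{lem:harm}(2). The map is therefore injective, and Lemma \ref{lem:harm}(1) yields
\[
\dim H_1(M,\partial M;\R)\leq\dim\cH\leq mk=\frac{n(n+1)}{2}\ind(M).\qedhere
\]
\end{proof}

\section{Smaller families of rotations}\label{sec:fewer}

This section is not needed for Theorem A. Consider any skew-symmetric matrices $R_1,\dots,R_m$ such that
\begin{equation}\label{eq:L}
\sum_\alpha\ip{R_\alpha a}{b}^2=|a|^2|b|^2-\ip{a}{b}^2\qquad\text{for all }a,b\in\R^{n+1}.
\end{equation}
Such families correspond to the admissible pairings of \cite{CG}.

\begin{proof}[Proof of Theorem C]
We first check that Proposition \ref{prop:trace} holds for every family satisfying \eqref{eq:L}. Let $\Theta(a,b,c,d)$ be the left side of \eqref{eq:BC} minus the right side. It is skew in $(a,b)$ and in $(c,d)$, and symmetric under exchange of these pairs. Polarising \eqref{eq:L} in $b$ gives $\Theta(a,b,a,d)=0$, so $\Theta$ is alternating.

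The first of the three sums and the boundary term are thus unchanged. The other two sums change $\sum_\alpha q(R_\alpha X)$ by
\[
2\sum_{i,j}\Theta(L_i,e_i,L_j,e_j).
\]
Choose the $e_i$ to diagonalise $B$. Then $L_i=B_{ii}e_i+c_iN$ for some $c_i\in\R$, and each summand equals $c_ic_j\Theta(N,e_i,N,e_j)=0$. So Proposition \ref{prop:trace} holds, and Section \ref{sec:proof} gives $\dim H_1(M,\partial M;\R)\leq m\ind(M)$.

It remains to exhibit the families. Regard $\R^{n+1}$ as a real subspace of $\mathbb{C}^l$, where Lagrange's identity reads
\[
|a|^2|b|^2-\ip{a}{b}^2=\Big(\operatorname{Im}\sum_r a_r\bar b_r\Big)^2+\sum_{r<s}|a_rb_s-a_sb_r|^2.
\]
Taking real and imaginary parts, the right side is a sum of $l^2-l+1$ squares of real skew-symmetric bilinear forms. These define a family satisfying \eqref{eq:L}.

If $n\leq7$, regard $\R^{n+1}$ as a subspace of the octonions, with imaginary units $i_1,\dots,i_7$. The eight vectors $a,i_1a,\dots,i_7a$ are orthogonal and have length $|a|$. Hence the seven bilinear forms $\ip{i_\alpha a}{b}$ are skew-symmetric and satisfy \eqref{eq:L}.
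\end{proof}

\end{document}
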